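\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Jellyfish from a scaling identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the elastic and ideal flows have closed homothetic expanders, and the curve diffusion flow has closed homothetic shrinkers, with dihedral symmetry of every sufficiently large order. These results are due to Andrews and Wheeler. A scaling identity replaces their perturbation expansions, and for the ideal flow it also reveals a gap in the original construction, which we repair.
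\end{abstract}

\section{Introduction}

\subsection{The three flows}

For a smooth immersed curve $\gamma$ in $\R^2=\C$, let a prime denote differentiation in arc-length $s$. Put $\tau=\gamma'$ and $\nu=i\tau$, and define the curvature by $\tau'=k\nu$. The \emph{elastic flow}, the \emph{curve diffusion flow} and the \emph{ideal flow} are the evolutions $\partial_t\gamma=V[k]\,\nu$ with
\begin{align}
V[k]&=-k''-\tfrac12k^3, \tag{EF}\label{EF}\\
V[k]&=-k'', \tag{CDF}\label{CDF}\\
V[k]&=k''''+k^2k''-\tfrac12k\,k'^2. \tag{IF}\label{IF}
\end{align}
They are gradient flows of $\SE=\frac12\int k^2\,ds$, of the length $\SL$ (in $H^{-1}$), and of $\SI=\frac12\int k'^2\,ds$, respectively. We call a smooth closed immersed curve a \emph{profile} if
\begin{equation}\label{eq:profile}
V[k]=\sigma\ip{\gamma}{\nu}\qquad\text{for some }\sigma\in\R.
\end{equation}
Under dilation $V$ is homogeneous of degree $-n$, where $n=3,3,5$ in the three cases. So for a profile $\gamma$, the curves $(1+(n+1)\sigma t)^{1/(n+1)}\gamma$ solve the flow up to reparametrisation. The profile is an \emph{expander} if $\sigma>0$ and a \emph{shrinker} if $\sigma<0$.

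Closed solutions of \eqref{EF} and \eqref{IF} exist for all time (see \cite{DKS02} and \cite{AMWW20}), while \eqref{CDF} shrinks the lemniscate of Bernoulli to a point (see \cite{EGMWW15}). Andrews and Wheeler \cite{AW26} went beyond circles and the lemniscate by presenting an infinite family of profiles for each flow. The purpose of this note is to prove their three theorems by one short argument.

\subsection{Main results}

Say that a closed curve has \emph{type $(p,m)$} if its turning number is $p$ and the group of isometries preserving its image is exactly the dihedral group $D_m$, with $2m$ elements. Curves with different values of $m$ are never similar. Throughout, $p$ and $m$ are coprime positive integers.

\begin{theorem}\label{thm:EF}
There is a $\delta>0$ such that the elastic flow has an expander of type $(p,m)$ whenever $p/m<\delta$.
\end{theorem}

\begin{theorem}\label{thm:CDF}
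There is a $\delta>0$ such that the curve diffusion flow has a shrinker of type $(p,m)$ whenever $1-\delta<p/m<1$.
\end{theorem}

\begin{theorem}\label{thm:IF}
There is a $\delta>0$ such that the ideal flow has an expander of type $(p,m)$ whenever $p/m<\delta$.
\end{theorem}

Take $p=1$, $p=m-1$ and $p=1$, respectively. Each flow then has, for every $m>1/\delta$, a profile of the stated kind with dihedral symmetry of order $m$, and these profiles are pairwise non-similar. This is the content of Theorems 1.1--1.3 of \cite{AW26}.

The first two families are the \emph{jellyfish} and the \emph{epicyclic shrinkers} of that paper. The third has the three properties by which \emph{epicyclic expanders} are defined there (symmetry, expansion and non-similarity), but it is shaped like a jellyfish. Some change of shape is unavoidable. The construction in \cite[Section 4]{AW26} would give non-circular profiles with almost constant curvature, and Proposition~\ref{prop:pinching} shows that the ideal flow has none. Remark~\ref{rem:gap} locates the gap.

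\subsection*{Fundamental arcs and the scaling identity}

We keep the outline of \cite{AW26}. A stationary arc is perturbed using two small parameters $(\alpha,\eps)$, where $\alpha\eps=\sigma$ and $1/\eps$ is the distance to the centre of homothety. If the new arc satisfies suitable seam conditions at its ends, and its seam angle is a rational multiple of $\pi$, then repeated reflection closes it up. The work lies in meeting the seam conditions and in showing that the angle moves. In \cite{AW26} this is done by computing variations of the ODE, up to second order.

We use instead the following observation. Comparing the dissipation of energy with its scaling shows that profiles of the three flows satisfy, respectively,
\[
\sigma\int\ip{\gamma}{\nu}^2\,ds=\SE,\qquad
\sigma\SL=-\int k'^2\,ds,\qquad
\sigma\int\ip{\gamma}{\nu}^2\,ds=3\,\SI .
\]
\emph{On an arc that satisfies all the seam conditions but one, this identity implies the remaining one.} In terms of the parameters it takes the form $\alpha A=\eps B$ with $A$ and $B$ visibly non-zero, so it can be solved for $\alpha$ at once, and it gives the sign of $\sigma$. A second exact identity shows that the angle moves. For \eqref{EF} and \eqref{CDF} no variation is computed at all. For \eqref{IF} we need only the sign of one.

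Several ingredients are borrowed. The base arcs for \eqref{EF} and \eqref{CDF}, and the division of $k'$ by $\alpha$ in Section~\ref{sec:CDF}, come from \cite{AW26}. Closing a curve at rational angles goes back to Abresch and Langer \cite{AL86}, and the components of $\gamma$ in its own frame were used as unknowns by Halldorsson \cite{H12}. The scaling identities are of Pohozaev type \cite{P65}. The quantity $P$ of Section~\ref{sec:IF} is from \cite{AMWW20}. The fourth-order angle equation of that section, and a virial identity, appear in the work of Okabe and Wheeler on the length-penalised ideal energy \cite{OW26}. We treat this equation by shooting and monotonicity, in the manner of \cite{AT92,PT01}. The proofs use no results from these sources, only standard ODE theory and the implicit function theorem.

\subsection*{Open questions}

Our argument gives no value for $\delta$, and it would be interesting to know exactly which types occur. In particular, we do not know whether the ideal flow has expanders of type $(m-1,m)$ for large $m$. By Proposition~\ref{prop:pinching} their curvature could not be close to a constant.

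\section{Jellyfish expanders for the elastic flow}\label{sec:EF}

This section proves Theorem~\ref{thm:EF}. The ODE formulation and Lemmas~\ref{lem:closing} and~\ref{lem:gluing} apply to all three flows.

\subsection{ODE formulation}

For real parameters $(\alpha,\eps)$ consider the system
\begin{equation}\label{eq:ode}
V[k]=-\alpha h,\qquad h'=ku,\qquad u'=\eps-kh,\qquad h(0)=1,\quad u(0)=0,
\end{equation}
and put $\theta(s)=\int_0^sk$. The equations for $h$ and $u$ say that
\begin{equation}\label{eq:position}
\bigl((h+iu)e^{i\theta}\bigr)'=i\eps e^{i\theta}.
\end{equation}
If $\eps>0$, it follows that
\[
\gamma:=\eps^{-1}(h+iu)e^{i\theta}
\]
is a unit-speed curve with $\tau=ie^{i\theta}$, $\nu=-e^{i\theta}$ and curvature $k$. Since $h=-\eps\ip{\gamma}{\nu}$ and $u=\eps\ip{\gamma}{\tau}$, it solves \eqref{eq:profile} with $\sigma=\alpha\eps$. If $\eps=0$, then \eqref{eq:position} gives
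\begin{equation}\label{eq:eps0}
h=\cos\theta,\qquad u=-\sin\theta.
\end{equation}
For every $\eps$, the imaginary part of \eqref{eq:position} is
\begin{equation}\label{eq:angle}
(h\sin\theta+u\cos\theta)'=\eps\cos\theta.
\end{equation}

\begin{definition}
The \emph{seam conditions} at a point are $u=k'=0$, together with $k'''=0$ in the case of \eqref{IF}. A \emph{fundamental arc} is a solution of \eqref{eq:ode} on an interval $[0,L]$, with $\eps>0$, that satisfies the seam conditions at both ends and has $u<0$ on $(0,L)$. Its \emph{seam angle} is $\Theta=\theta(L)$.
\end{definition}

\begin{lemma}\label{lem:closing}
Suppose that a length $L>0$ and a solution of \eqref{eq:ode} on $[0,L]$ depend smoothly on $(\alpha,\eps)$ near $(0,0)$, with $u(L)=0$ and with the seam conditions holding at $s=0$. Assume that:
\begin{itemize}
\item[(i)] when $\alpha=\eps=0$, we have $u<0$ on $(0,L)$ and $u'\ne0$ at both ends;
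\item[(ii)] the seam conditions hold at $s=L$ whenever $\alpha A=\eps B$, where $A$ and $B$ are smooth functions of $(\alpha,\eps)$ that are non-zero at $(0,0)$.
\end{itemize}
Then there is a smooth function $\alpha(\eps)$ with $\alpha(0)=0$ such that, for small $\eps>0$, the solution with parameters $(\alpha(\eps),\eps)$ is a fundamental arc and $\alpha(\eps)$ has the sign of $B/A$.
\end{lemma}

\begin{proof}
The implicit function theorem solves $\alpha A=\eps B$ for $\alpha$, which then has the sign of $\eps B/A$. For small parameters, (i) and continuity give $u'<0$ near $0$, $u'>0$ near $L$, and $u<0$ on the rest of the interval. As $u(0)=u(L)=0$, we get $u<0$ on $(0,L)$.
\end{proof}

\subsection{Existence of a fundamental arc}

Now let $V$ be given by \eqref{EF}, and solve \eqref{eq:ode} with $k(0)=1$ and $k'(0)=0$.

The base arc is Euler's rectangular elastica. Let $\theta_0$ solve the pendulum equation $\theta_0''=-\frac12\sin\theta_0$ with $\theta_0(0)=0$ and $\theta_0'(0)=1$. Then $\theta_0'^2=\cos\theta_0$, so $\theta_0$ rises to $\pi/2$ and first returns to $0$ at some $L_0>0$, with $\theta_0'(L_0)=-1$. Also $\theta_0'''=-\frac12\theta_0'\cos\theta_0=-\frac12\theta_0'^3$. Hence the solution at $\alpha=\eps=0$ has $\theta=\theta_0$.

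By \eqref{eq:eps0}, this solution has $u<0$ on $(0,L_0)$, with simple zeros at both ends, and $h(L_0)=1$. The simple zero at $L_0$ persists as a smooth function $L(\alpha,\eps)$ with $u(L)=0$.

\begin{proposition}\label{prop:EF}
There is a smooth function $\alpha(\eps)$ with $\alpha(0)=0$ such that, for small $\eps>0$, this solution is a fundamental arc with $\alpha>0$ and $\Theta>0$. Moreover $\Theta\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
From \eqref{eq:ode},
\[
\bigl(hk'-\tfrac12k^2u\bigr)'=h\bigl(k''+\tfrac12k^3\bigr)-\tfrac12\eps k^2=\alpha h^2-\tfrac12\eps k^2 .
\]
Integration gives the scaling identity
\[
h(L)\,k'(L)=\alpha\int_0^Lh^2\,ds-\frac\eps2\int_0^Lk^2\,ds .
\]
Since $h(L)$ is close to $1$, Lemma~\ref{lem:closing} applies with $A=\int_0^L h^2$ and $B=\frac12\int_0^L k^2$. It yields fundamental arcs with $\alpha>0$. Next, \eqref{eq:angle} gives
\begin{equation}\label{eq:sinTheta}
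h(L)\sin\Theta=\eps\int_0^L\cos\theta\,ds .
\end{equation}
As $\eps\to0$ we have $\Theta\to0$ and $h(L)\to1$, while the integral tends to $\int_0^{L_0}\cos\theta_0>0$. So $\Theta>0$ for small $\eps>0$.
\end{proof}

\subsection{Dihedral gluing and proof of Theorem~\ref{thm:EF}}

\begin{lemma}\label{lem:gluing}
For each of the three flows, a fundamental arc with $\Theta=\pi p/m$ and $m\ge2$ extends to a profile of type $(p,m)$ with $\sigma=\alpha\eps$.
\end{lemma}

\begin{proof}
The differential equations in \eqref{eq:ode} are autonomous, and are unchanged if $s$ is reversed and $u$ is replaced by $-u$. The seam conditions say that this reversal fixes the Cauchy data at $0$ and at $L$. By uniqueness, the solution extends smoothly to $\R$, with $k,h$ even and $u$ odd about both points. Thus $(k,h,u)$ has period $2L$, the angle $\theta$ is odd, and $\theta(s+2L)=\theta(s)+2\Theta$. Consequently
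\[
\gamma(-s)=\overline{\gamma(s)},\qquad \gamma(s+2L)=e^{2\pi ip/m}\gamma(s).
\]
So $\gamma$ closes up smoothly after length $2mL$, has turning number $2m\Theta/2\pi=p$, and is invariant under $D_m$.

The smallest disc containing the image is invariant under $D_m$, so it is centred at the origin. Any symmetry of the image therefore fixes the origin and permutes the points farthest from it. Since $(|\gamma|^2)'=2u/\eps<0$ on $(0,L)$, these points are the $\gamma(2jL)=\eps^{-1}e^{2\pi ijp/m}$, $j\in\Z$. They are $m$ equally spaced points of a circle, so the symmetry belongs to $D_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EF}]
The seam angle in Proposition~\ref{prop:EF} is continuous in $\eps$, is positive, and tends to $0$. It therefore takes every value in $(0,\pi\delta)$ for some $\delta\in(0,1)$. Apply Lemma~\ref{lem:gluing}, and note that $\sigma=\alpha\eps>0$.
\end{proof}

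\section{Epicyclic shrinkers for the curve diffusion flow}\label{sec:CDF}

This section proves Theorem~\ref{thm:CDF}. The base arc is now a semicircle, and the seam angle is close to $\pi$.

\subsection{Existence of a fundamental arc}

Let $V$ be given by \eqref{CDF}, and solve \eqref{eq:ode} with $k(0)=1$ and $k'(0)=0$. Put $w(s)=\int_0^sh$. The equation $k''=\alpha h$ then becomes $k'=\alpha w$. At $\alpha=\eps=0$ we have
\[
k=1,\qquad\theta=s,\qquad h=\cos s,\qquad u=-\sin s,\qquad w=\sin s.
\]
The simple zero of $u$ at $\pi$ persists as a smooth function $L(\alpha,\eps)$ with $u(L)=0$, and $k$ stays close to $1$ on $[0,L]$.

\begin{proposition}\label{prop:CDF}
There is a smooth function $\alpha(\eps)$ with $\alpha(0)=0$ such that, for small $\eps>0$, this solution is a fundamental arc with $\alpha<0$ and $\Theta<\pi$. Moreover $\Theta\to\pi$ as $\eps\to0$.
\end{proposition}

\begin{proof}
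We have $(kw+u)'=\alpha w^2+\eps$, so the scaling identity reads
\[
k(L)\,w(L)=\alpha\int_0^Lw^2\,ds+\eps L .
\]
As $k'(L)=\alpha w(L)$, Lemma~\ref{lem:closing} applies with $A=\int_0^Lw^2$ and $B=-L$. It yields fundamental arcs with $\alpha<0$.

For the angle we integrate by parts, as in the classical proof of the four-vertex theorem. Substituting $\cos\theta=(k^{-1}\sin\theta)'+k^{-2}k'\sin\theta$ into \eqref{eq:angle} gives
\[
\Bigl(h(L)-\frac{\eps}{k(L)}\Bigr)\sin\Theta=\alpha\eps\int_0^L\frac{w\sin\theta}{k^2}\,ds .
\]
As $\eps\to0$, the bracket tends to $-1$ and the integral to $\int_0^\pi\sin^2s\,ds>0$. Since $\alpha\eps<0$, we get $\sin\Theta>0$ for small $\eps>0$. Finally $\Theta\to\pi$, so $\Theta<\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CDF}}

\begin{proof}
By continuity, the seam angle in Proposition~\ref{prop:CDF} takes every value in $(\pi-\pi\delta,\pi)$ for some $\delta\in(0,1)$. Apply Lemma~\ref{lem:gluing}, and note that $\sigma=\alpha\eps<0$.
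\end{proof}

\section{Expanders for the ideal flow}\label{sec:IF}

This section proves Theorem~\ref{thm:IF}. There is one more seam condition to meet, and we must first find an ideal counterpart of the rectangular elastica.

\subsection{The scaling identity}

Let $V$ be given by \eqref{IF}, and put $P=kk''-\frac12k'^2$. Then
\[
P'=kk''',\qquad V[k]=k''''+kP,\qquad (kk')'=P+\tfrac32k'^2 .
\]
The differential equations in \eqref{eq:ode} give $(hk'''-uP)'=hV[k]-\eps P$, and hence
\begin{equation}\label{eq:IFscaling}
\bigl(hk'''-uP+\eps kk'\bigr)'=\tfrac32\eps k'^2-\alpha h^2 .
\end{equation}

\subsection{The base arc}

For $\kappa>0$ let $\vartheta=\vartheta(\,\cdot\,;\kappa)$ be the solution on $\R$ of
\begin{equation}\label{eq:pendulum4}
\vartheta''''=\sin\vartheta,\qquad (\vartheta,\vartheta',\vartheta'',\vartheta''')(0)=(0,\kappa,0,-1/\kappa).
\end{equation}
It satisfies
\begin{equation}\label{eq:firstintegral}
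\cos\vartheta=\tfrac12\vartheta''^2-\vartheta'\vartheta''',
\end{equation}
because the two sides have the same derivative and agree at $0$. Thus $k=\vartheta'$ has $P=-\cos\vartheta$ and $k''''=k\cos\vartheta$, so that $V[k]=0$.

\begin{lemma}\label{lem:base}
There are $\kappa_0,L_0>0$ such that $\vartheta=\vartheta(\,\cdot\,;\kappa_0)$ satisfies $0<\vartheta<\pi/2$ on $(0,L_0)$ and $\vartheta(L_0-s)=\vartheta(s)$. In particular $(\vartheta,\vartheta',\vartheta'',\vartheta''')(L_0)=(0,-\kappa_0,0,1/\kappa_0)$.
\end{lemma}

\begin{proof}
For any $\kappa>0$, let $[0,\ell)$ be the largest interval on which $\vartheta'>0>\vartheta'''$. On $(0,\ell)$ the function $\vartheta''$ is negative and decreasing, so $\ell<\infty$ and $\vartheta''(\ell)<0$. By \eqref{eq:firstintegral}, $\cos\vartheta>0$ on $[0,\ell]$. Hence $0<\vartheta<\pi/2$ on $(0,\ell]$, and $\vartheta''''(\ell)>0$. Whichever of $\vartheta'$ and $\vartheta'''$ vanishes at $\ell$ therefore changes sign there. So $\ell$ depends continuously on $\kappa$, and so does
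\[
f(\kappa)=\vartheta'(\ell)+\vartheta'''(\ell).
\]
At least one of these two terms is always zero.

For $\kappa=\frac12$, the bound $\vartheta''''\le1$ gives $\vartheta'''\le s-2$ and $\vartheta'\le\frac12-s^2+\frac16s^3$ for $s\ge0$. Thus $\ell<1$ and $f=\vartheta'''(\ell)<0$.

For $\kappa=2$, the bound $\vartheta''''\ge0$ gives $\vartheta'\ge2-\frac14s^2$ on $[0,\ell]$. If $\ell\ge1$, then $\vartheta(1)\ge\frac74>\frac\pi2$, which is impossible. Thus $\ell<1$ and $f=\vartheta'(\ell)>0$.

Hence $f(\kappa_0)=0$ for some $\kappa_0$, and then $\vartheta'(\ell)=\vartheta'''(\ell)=0$. By uniqueness $\vartheta$ is even about $\ell$, and we take $L_0=2\ell$.
\end{proof}

\subsection{Existence of a fundamental arc}

\begin{proposition}\label{prop:IF}
For small $\eps>0$ there is a fundamental arc for \eqref{IF} with $\alpha>0$ and $\Theta>0$. The angle $\Theta$ is continuous in $\eps$ and tends to $0$ as $\eps\to0$.
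\end{proposition}

\begin{proof}
Solve \eqref{eq:ode} with $(k,k',k'',k''')(0)=(\kappa,0,-1/\kappa,0)$. At $\alpha=\eps=0$ the solution has $\theta=\vartheta(\,\cdot\,;\kappa)$, so $(u,k')=(-\sin\vartheta,\vartheta'')$ by \eqref{eq:eps0}. By Lemma~\ref{lem:base}, this pair vanishes at $(s,\kappa)=(L_0,\kappa_0)$. Its Jacobian with respect to $(s,\kappa)$ at that point is
\[
\det\begin{pmatrix}\kappa_0&-\varphi(L_0)\\ 1/\kappa_0&\varphi''(L_0)\end{pmatrix}
=\kappa_0\,\varphi''(L_0)+\frac{\varphi(L_0)}{\kappa_0},
\qquad\text{where }\varphi=\partial_\kappa\vartheta\big|_{\kappa=\kappa_0}.
\]
Now $\varphi''''=\varphi\cos\vartheta$, with initial data $(0,1,0,\kappa_0^{-2})$, and $\cos\vartheta>0$ on $[0,L_0]$. For as long as $\varphi\ge0$, the functions $\varphi'''$, $\varphi''$, $\varphi'$ and $\varphi$ all increase, so $\varphi$ cannot return to zero. Hence $\varphi(L_0)$ and $\varphi''(L_0)$ are positive, and so is the Jacobian. The implicit function theorem gives smooth functions $L(\alpha,\eps)$ and $\kappa(\alpha,\eps)$, equal to $L_0$ and $\kappa_0$ at the origin, for which $u(L)=k'(L)=0$.

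Only the condition $k'''(L)=0$ remains. Integrating \eqref{eq:IFscaling},
\[
h(L)\,k'''(L)=\frac{3\eps}2\int_0^Lk'^2\,ds-\alpha\int_0^Lh^2\,ds .
\]
Here $h(L)$ is close to $1$, and the base arc has non-constant curvature. Hypothesis (i) of Lemma~\ref{lem:closing} follows from Lemma~\ref{lem:base}, and (ii) holds with $A=\int_0^Lh^2$ and $B=\frac32\int_0^Lk'^2$. We obtain fundamental arcs with $\alpha>0$, depending smoothly on $\eps$, and $\Theta\to\vartheta(L_0)=0$. Since $\cos\vartheta>0$ on $[0,L_0]$, equation \eqref{eq:sinTheta} shows that $\Theta>0$ for small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IF}]
The seam angle in Proposition~\ref{prop:IF} takes every value in $(0,\pi\delta)$ for some $\delta\in(0,1)$. Apply Lemma~\ref{lem:gluing}, and note that $\sigma=\alpha\eps>0$.
\end{proof}

\subsection{Why the base arc cannot be a semicircle}

This last subsection is not needed for the theorems. It explains why we departed from the base arc of \cite{AW26}.

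\begin{proposition}\label{prop:pinching}
A profile of the ideal flow with positive, non-constant curvature satisfies $\max k\ge\frac53\min k$.
\end{proposition}

\begin{proof}
The functions $k$, $h=-\ip{\gamma}{\nu}$ and $u=\ip{\gamma}{\tau}$ satisfy the differential equations in \eqref{eq:ode} with $\eps=1$ and $\alpha=\sigma$. Integrate \eqref{eq:IFscaling}, the equation $\sigma h=-V[k]$, and the equation $u'=1-kh$ around the curve. The results are
\[
\sigma\int h^2\,ds=\frac32\int k'^2\,ds,\qquad
\sigma\int h\,ds=\frac52\int k\,k'^2\,ds,\qquad
\int kh\,ds=\SL .
\]
The first shows that $\sigma>0$ and $\|h\|_2>0$. The first two, with the Cauchy--Schwarz inequality, give $\frac53(\min k)\|h\|_2^2\le\int h\,ds\le\SL^{1/2}\|h\|_2$. The third gives $\SL\le(\max k)\SL^{1/2}\|h\|_2$. Hence $\frac53\min k\le\SL^{1/2}/\|h\|_2\le\max k$.
\end{proof}

\begin{remark}\label{rem:gap}
The arcs in \cite[Section 4]{AW26} are non-circular and converge smoothly to a unit semicircle. By Proposition~\ref{prop:pinching}, those close to the limit cannot glue to smooth closed profiles. The difficulty arises where the condition $k'(L)=0$ is replaced by the vanishing of $(G-G|_{\alpha=0})/\alpha$, with $G=k'(L)+k'''(L)$. Together with $k'''(L)=0$, this gives only $k'(L)=G|_{\alpha=0}$. The right-hand side is zero when $k''(0)=0$, but $k''(0)\ne0$ along the branch constructed there. The constructions in \cite{AW26} for the other two flows are not affected.
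\end{remark}

\end{document}
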